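# Counting Small Induced Subgraphs: Monotone Properties Yield Almost Complete Patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of $k$-vertex induced subgraphs of a graph that satisfy a property $\Phi$ is a linear combination of homomorphism counts, and it is as hard to compute as its hardest term. For non-trivial monotone $\Phi$, Roth, Schmitt and Wellnitz found a term whose pattern has a constant fraction of all possible edges. Later work found terms containing large bicliques. The resulting lower bounds all lose a constant factor in the exponent.

We find a term whose pattern misses only $O(k)$ edges. It follows that the Weisfeiler–Leman dimension of the count is $k-O(1)$, which is optimal up to the additive constant. Using erasure codes, we also show that the lower bound that $k$-Clique inherits from Max-Cut holds for every such property, with an additive loss of $O(\log k)$ in the exponent. Both results extend to all non-trivial hereditary properties, with one more logarithmic factor in the error terms. For minor-closed properties, colourability and several other families, we show that the optimal exponent equals that of counting $k$-cliques up to an additive constant. No result relies on a hardness hypothesis.

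## 1 Introduction

Many pattern counting problems ask how many sets of $k$ vertices in a large graph induce a graph of a prescribed kind. Jerrum and Meeks [JM15] formalized this as the problem $\#\mathrm{IndSub}(\Phi)$: given an $n$-vertex graph $G$ and an integer $k$, compute the number $\#\mathrm{IndSub}(\Phi,k\to G)$ of $k$-vertex induced subgraphs of $G$ that satisfy $\Phi$.

Let $\gamma(\Phi,k)$ be the infimum of all $c\ge2$ such that this number can be computed in time $O(n^c)$ for fixed $k$. Let $\gamma(K_k)$ be the corresponding exponent for counting $k$-cliques. No property is harder than cliques, so by [NP85]
$$\gamma(\Phi,k)\le\gamma(K_k)\le \omega k/3+2,$$
where $\omega$ is the exponent of matrix multiplication. We ask how close monotone (subgraph-closed) and hereditary (induced-subgraph-closed) properties come to cliques. We call such a property *non-trivial* if it holds for arbitrarily large graphs but not for all graphs.

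### 1.1 Prior Work

Curticapean, Dell and Marx [CDM17] showed that the complexity of the problem is governed by the non-zero terms of the unique expansion
$$\#\mathrm{IndSub}(\Phi,k\to G)=\sum_H a(H)\cdot\#\mathrm{Hom}(H\to G).\tag{1}$$
We call a $k$-vertex graph $H$ *non-vanishing* if $a(H)\neq0$.

Roth, Schmitt and Wellnitz [RSW20] proved that a non-trivial monotone property excluding an $r$-vertex graph has a non-vanishing graph with at least $k^2/2r-k/2$ edges. Their main theorem deduces that the Exponential Time Hypothesis (ETH) rules out the exponent $o(k/\sqrt{\log k})$.

Focke and Roth [FR24] improved this to $o(k)$ for all non-trivial hereditary properties; see also [CDNW25]. For properties closed under edge deletion, the same bound is due to Döring, Marx and Wellnitz [DMW25], building on [DMW24], and independently to Curticapean and Neuen [CN25]. The latter find a non-vanishing graph containing $K_{\ell,\ell}$ with $\ell>k/4$, and so bound the Weisfeiler–Leman dimension from below by $k/4$. Some assumption on $\Phi$ is needed, since scorpion graphs can be counted in polynomial time [CDN25].

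These results leave the leading constant open. Bicliques cannot settle it, because a biclique on $k$ vertices has treewidth at most $k/2$.

Recent preprints announce refutations of ETH and of its counting version [O26, R26]. We do not use them, but they are a reason to state all results as unconditional bounds or as reductions.

### 1.2 Our Results

A graph is *$d$-almost complete* if its vertices can be ordered so that each has at most $d$ earlier non-neighbours, that is, if its complement is $d$-degenerate. On $k$ vertices, such a graph misses at most $dk$ edges.

The *Weisfeiler–Leman dimension* $\mathrm{wl}(\Phi,k)$ is the least $t$ such that the count in (1) agrees on any two graphs that the $t$-dimensional Weisfeiler–Leman algorithm does not distinguish. It is at most $k-1$.

For $q\ge2$, let $\sigma_q$ be the infimum of all $c$ such that Max-2-CSP with domain size $q$, $N$ variables and $m$ constraints can be solved in time $q^{cN}\mathrm{poly}(N+m)$. The instances may be dense, and the case $q=2$ includes Max-Cut and Max-2-SAT. The reduction of Williams [W05] gives $\gamma(K_k)\ge\sigma_qk$. Throughout, implicit constants may depend on $\Phi$ and $q$.

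**Main Theorem 1.** *Let $\Phi$ be a non-trivial monotone property. There are constants $d$ and $\varepsilon>0$ such that, for all large $k$:*

1. *some $d$-almost complete graph on $k$ vertices is non-vanishing;*
2. $\mathrm{wl}(\Phi,k)=k-O(1)$;
3. $\gamma(\Phi,k)\ge\sigma_qk-O(\log k)$ *for every $q\ge 2$;*
4. $\gamma(\Phi,k)\ge\gamma(K_{\lceil(1/2+\varepsilon)k\rceil})$.

Parts 2 and 3 match the corresponding bounds for cliques up to lower-order terms. For example, an algorithm with running time $f(k)\,n^{ck}$ for a single non-trivial monotone property solves Max-Cut in time $O(2^{(c+\eta)N})$ for every $\eta>0$. A reduction through cliques of size $k/2$ gives only about $2^{2cN}$, which says nothing when $c\ge1/2$.

Closure under edge deletion can be dropped at little cost.

**Main Theorem 2.** *Let $\Phi$ be a non-trivial hereditary property. For all large $k$, some $O(\log k)$-almost complete graph on $k$ vertices is non-vanishing, and*
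$$\mathrm{wl}(\Phi,k)=k-O(\log k),\qquad \gamma(\Phi,k)\ge\sigma_qk-O(\log^2k),\qquad\gamma(\Phi,k)\ge\gamma(K_{\lceil k/2\rceil}).$$

For many familiar properties, we obtain an equivalence with counting cliques.

**Main Theorem 3.** *We have $\gamma(K_k)-O(1)\le\gamma(\Phi,k)\le\gamma(K_k)$ in each of the following cases:*

- *$\Phi$ is non-trivial and minor-closed;*
- *$\Phi$ is $r$-colourability or $r$-degeneracy for a fixed $r\ge1$;*
- *$\Phi$ excludes a single induced subgraph, and that graph has a pair of twins.*

*If $\Phi$ is a non-trivial hereditary class of perfect graphs, then $\gamma(\Phi,k)\ge\gamma(K_{k-o(k)})$.*

The other families studied in [RSW20] also attain the leading constant $\sigma_q$.

**Main Theorem 4.** *Suppose that the $k$-vertex members of $\Phi$ have only $o(k^2)$ different numbers of edges, or that $\Phi$ depends only on the numbers of vertices and edges. Then $\gamma(\Phi,k)\ge(\sigma_q-o(1))k$, as $k$ tends to infinity through values for which $\Phi$ is not constant on $k$-vertex graphs.*

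We do not prove that *every* non-trivial monotone property is as hard as counting cliques of size $k-o(k)$. Proposition 5.4 shows an obstacle. Our proof of Main Theorem 1 finds a coefficient that is non-zero modulo any prescribed prime. Among such graphs, the clique-minors behind part 4 cannot be improved to any universal constant above $1/2$.

### 1.3 Technical Overview

Suppose that a member of $\Phi$ can be recognized among all members by inspecting a set $Z$ of vertex pairs. Then some non-vanishing graph contains all pairs outside $Z$. Such a set $Z$ is a teaching set in the sense of Goldman and Kearns [GK95]. The clique scaffolds of Curticapean and Liu [CL26] use the case in which the uninspected pairs form a clique.

For monotone properties, a sparse teaching set comes from the construction of saturated graphs by Kászonyi and Tuza [KT86]. For hereditary properties, we pass to a minimal limit of the class, find a gadget that permits few edges between two arbitrary parts, and apply it recursively.

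To exploit an almost complete pattern, we split the variables of a Max-2-CSP instance into $k$ blocks, as in [W05]. The pattern cannot evaluate constraints between blocks that correspond to a missing edge. We therefore enumerate a few linear checksums of the blocks. Given these, each block that is missing at a vertex is an affine function of the available ones. Since the objective is quadratic, substitution moves every term onto an edge of the pattern.

### 1.4 Organization of the Paper

Section 2 collects standard tools. Section 3 finds almost complete patterns for monotone properties, and Section 4 derives lower bounds from such patterns. Section 5 treats cliques and clique-minors, and Section 6 treats hereditary properties.

## 2 Preliminaries

Graphs are finite and simple. We write $I_n$ for the edgeless graph, $G+G'$ for the disjoint union, and $G\vee G'$ for the join. A graph on $[k]=\{1,\dots,k\}$ is identified with its edge set.

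**Graph Properties.** We view a property both as an isomorphism-closed class and as its indicator function. We write $\Phi_k$ for the set of members with vertex set $[k]$. A class is *infinite* if it has arbitrarily large members, and *finite* otherwise. By Ramsey's theorem, an infinite hereditary class contains all edgeless graphs or all complete graphs.

A *context* $c=(R,N)$ consists of a graph $R$, possibly without vertices, and a set $N\subseteq V(R)$. Put $|c|=|V(R)|$. The graph $c[G]$ arises from $R+G$ by joining $N$ to all of $V(G)$. Define
$$\Phi_c=\{G: c[G]\in\Phi\}.$$
If $\Phi$ is hereditary, then $\Phi_c$ is a hereditary subclass of $\Phi$. The map $G\mapsto c[c'[G]]$ is again given by a context, denoted by $cc'$.

**Exponents.** Let $H$ be a graph on $[k]$. Given a graph $G$ with a vertex partition $V_1,\dots,V_k$, consider counting the tuples in $V_1\times\dots\times V_k$ with $v_iv_j\in E(G)$ for all $ij\in H$. Let $\gamma(H)\ge2$ be the exponent of this problem. For $H=K_k$, the problem is equivalent to counting $k$-cliques.

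**Fact 2.1.** *If $F$ is a minor of $H$, then $\gamma(F)\le\gamma(H)$. Moreover, $\gamma(K_k)\le\gamma(K_{k-1})+1$ and $\gamma(\Phi,k)\le\gamma(K_k)$.*

*Proof.* For the first claim, give all vertices of a branch set copies of the same part, and enforce equality along the edges inside it. Unused vertices get singleton parts, and unused edges impose no condition. For the second claim, enumerate one vertex. For the third, the tuples inducing a given member of $\Phi_k$ are the $k$-cliques of an auxiliary graph on $kn$ vertices. Sum over $\Phi_k$ and divide by $k!$. ∎

**Alternating Enumerators.** For a graph $H$ on $[k]$, set
$$\widehat\Phi(H)=\sum_{S\subseteq H}(-1)^{|H\setminus S|}\,\Phi(S).$$
Möbius inversion gives $\Phi(F)=\sum_{H\subseteq F}\widehat\Phi(H)$. Hence, for every set $A$ of pairs disjoint from $H$,
$$\sum_{S\subseteq H}(-1)^{|H\setminus S|}\,\Phi(A\cup S)=\sum_{B\subseteq A}\widehat\Phi(H\cup B).\tag{2}$$
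All graphs in (1) have at most $k$ vertices, and those with exactly $k$ vertices satisfy $a(H)=\widehat\Phi(H)/\#\mathrm{Aut}(H)$; see [RSW20, Section 3]. The next lemma is standard [DRSW22].

**Lemma 2.2.** *If $H$ is non-vanishing, then $\gamma(H)\le\gamma(\Phi,k)$.*

*Proof.* Let $G$ have parts $V_1,\dots,V_k$. For $S\subseteq H$, keep only the edges between $V_i$ and $V_j$ with $ij\in S$. Let $N_S$ be the number of transversals that then induce a member of $\Phi$. Inclusion–exclusion over the parts computes $N_S$ from $2^k$ values of $\#\mathrm{IndSub}(\Phi,k\to\cdot)$.

Consider a transversal that realizes exactly the edges $T\subseteq H$ in $G$. It contributes $\sum_S(-1)^{|H\setminus S|}\Phi(S\cap T)$ to $\sum_S(-1)^{|H\setminus S|}N_S$. This is $\widehat\Phi(H)$ if $T=H$, and zero otherwise. ∎

**Theorem 2.3** (Lanzinger and Barceló [LB24, Theorem 2], building on work of Neuen and of Seppelt). *The Weisfeiler–Leman dimension of a finite linear combination of homomorphism counts is the maximum treewidth of a pattern with non-zero coefficient.*

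## 3 Almost Complete Patterns of Monotone Properties

**Theorem 3.1.** *For every non-trivial monotone property $\Phi$ there is a $d$ such that, for all large $k$ and every prime $p$, some $d$-almost complete graph $H$ on $[k]$ satisfies $\widehat\Phi(H)\not\equiv0\pmod p$.*

We first show that it suffices to determine a member of $\Phi$ up to a sparse error.

**Lemma 3.2.** *Let $\Phi$ be any property, let $F\in\Phi_k$, and let $Z_0$ be a set of pairs. Suppose that $Z_0\cup(F\triangle F')$ is $d$-degenerate for every $F'\in\Phi_k$ that agrees with $F$ on $Z_0$. Then, for every prime $p$, some $d$-almost complete graph $H$ on $[k]$ satisfies $\widehat\Phi(H)\not\equiv0\pmod p$.*

*Proof.* Choose such an $F'$ with $F\triangle F'$ maximal, and put $Z=Z_0\cup(F\triangle F')$. Suppose that $F''\in\Phi_k$ agrees with $F'$ on $Z$. Then $F''$ agrees with $F$ on $Z_0$, and $F\triangle F''\supseteq F\triangle F'$. Hence $F''=F'$.

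Apply (2) to the complement of $Z$, with $A=F'\cap Z$. The left side has exactly one non-zero term, so it equals $\pm1$. Thus some term on the right is not divisible by $p$. The complement of the corresponding graph is contained in $Z$. ∎

*Proof of Theorem 3.1.* The class $\Phi$ contains all edgeless graphs and omits some clique. Following [KT86], let $u\ge0$ be maximal such that $K_u\vee I_n\in\Phi$ for all $n$. Fix $\Delta\ge1$ with
$$K_{u+1}\vee I_\Delta\notin\Phi.\tag{3}$$
Let $F=K_u\vee I_{k-u}$, and let $Z_0$ consist of the pairs that meet $K_u$. Suppose that $F'\in\Phi_k$ agrees with $F$ on $Z_0$. By (3) and monotonicity, $F'-V(K_u)$ has maximum degree less than $\Delta$. Listing the vertices of $K_u$ first shows that Lemma 3.2 applies with $d=u+\Delta$. ∎

## 4 Lower Bounds from Almost Complete Patterns

**Theorem 4.1.** *Let $H$ be a $d$-almost complete graph on $k$ vertices, where $d\ge1$, and let $q\ge2$.*

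1. *The treewidth of $H$ is at least $k-3d-1$.*
2. *We have $\gamma(H)\ge\sigma_qk-2qd\log_q(4k^2)$.*
3. *For every $\varepsilon>0$ there is a $\delta=\delta(q,\varepsilon)>0$ such that $d\le\delta k$ implies $\gamma(H)\ge(\sigma_q-\varepsilon)k$.*

Together with Theorem 3.1, Lemma 2.2 and Theorem 2.3, this proves parts 1–3 of Main Theorem 1.

### 4.1 Treewidth

*Proof of Theorem 4.1(1).* The complement of $H$ contains no $K_{d+1,d+1}$. So any two disjoint sets of $d+1$ vertices are joined by an edge of $H$. In particular, the connected sets of $d+1$ vertices form a bramble. Every tree decomposition therefore has a bag $X$ that meets all of them [ST93].

Each component of $H-X$ has at most $d$ vertices. Suppose that $H-X$ has at least $3d+1$ vertices. Then some union of components has between $d+1$ and $2d$ vertices. It has no edge to the remaining vertices of $H-X$, of which there are at least $d+1$. This is a contradiction, so $|X|\ge k-3d$. ∎

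### 4.2 Treating Missing Edges as Erasures

Call $M\in\mathbb Z_{\ge0}^{r\times k}$ a *$(d,r,W)$-matrix* if every set of at most $d$ columns is linearly independent over $\mathbb Q$ and every row sum is at most the integer $W$.

**Lemma 4.2.** *If $H$ is a $d$-almost complete graph on $[k]$ and a $(d,r,W)$-matrix $M$ exists, then*
$$\sigma_qk\le\gamma(H)+2qr\log_q(2W).$$

*Proof.* In this proof, constants may depend on $H$, $M$ and $q$. Number the vertices so that each set $B_i=\{j<i: ij\notin H\}$ has at most $d$ elements.

Take a Max-2-CSP instance with $N$ variables and $m\ge1$ constraints. After padding, split its variables into $k$ blocks of size $b=\lceil N/k\rceil$. Put $\ell=qb$. Encode an assignment to block $i$ by a row vector $x_i\in\{0,1\}^\ell$, with one indicator for each variable and value. An *assignment* is a matrix $x\in\{0,1\}^{k\times\ell}$ whose rows are valid encodings. The number of satisfied constraints is an integer polynomial $Q(x)$ of degree at most two. The absolute values of its coefficients sum to at most $q^2m$.

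Fix a prime $L$ with $W<L\le2W$, and let $\mathcal W=\{0,\dots,L-1\}^{r\times\ell}$. For every assignment $x$, exactly one $w\in\mathcal W$ satisfies $Mx\equiv w\pmod L$. For this $w$, we have $Mx=w$ over the integers.

**Claim 4.3.** *For each $w\in\mathcal W$, we can compute in polynomial time a polynomial*
$$Q_w(x)=\sum_{i\in[k]}Q_{w,i}(x_i)+\sum_{ij\in H}Q_{w,ij}(x_i,x_j)$$
*that equals $Q(x)$ whenever $Mx=w$. On assignments, all summands take values in a known set of $O(m)$ rationals.*

*Proof of the claim.* Call a monomial *bad* if it uses two distinct rows that are non-adjacent in $H$. We process $i=1,\dots,k$. After step $i$, no bad monomial will have both of its rows in $[i]$.

Let $j\in B_i$. The columns of $M$ indexed by $B_i$ are independent. So there is a row vector $\lambda\in\mathbb Q^r$ such that $\lambda M$ equals $1$ at $j$ and $0$ on $B_i\setminus\{j\}$. If $Mx=w$, then for every coordinate $\beta$,
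$$x_{j,\beta}=(\lambda w)_\beta-\sum_{l\notin B_i}(\lambda M)_l\,x_{l,\beta}.\tag{4}$$
In step $i$, substitute (4) into every monomial $x_{i,\alpha}x_{j,\beta}$ with $j\in B_i$. Each new quadratic monomial uses row $i$ and a row $l\notin B_i$. It can be bad only if $l>i$, so the invariant holds. After step $k$, no bad monomial remains.

Each step multiplies the common denominator and the sum of the absolute coefficients by at most a constant. This gives the bound on the values. ◁

For $w,\theta\in\mathcal W$, $t\in\{0,1\}$ and $z\in\{0,\dots,m\}$, let $A_t(w,\theta,z)$ count the assignments with
$$Q_w(x)=z\qquad\text{and}\qquad\langle\theta,Mx-w\rangle\equiv t\pmod L.$$
If $Mx\not\equiv w$, then the inner product is equidistributed modulo $L$ as $\theta$ varies. If $Mx\equiv w$, then it is always zero, and $Q_w(x)=Q(x)$. Hence the number of assignments with $Q(x)=z$ is
$$L^{-r\ell}\sum_{w,\theta\in\mathcal W}\bigl(A_0(w,\theta,z)-A_1(w,\theta,z)\bigr).\tag{5}$$

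It remains to compute the numbers $A_t$ for fixed $w$ and $\theta$. Note that $\langle\theta,Mx\rangle=\sum_i\langle(M^{\mathsf T}\theta)_i,x_i\rangle$. Prescribe the residue of each of these $k$ terms and the value of each summand of $Q_w$. There are $m^{O(1)}$ prescriptions, up to a constant factor.

For a given prescription, let $V_i$ consist of the encodings $x_i$ that give the two prescribed values for block $i$. For $ij\in H$, join $x_i\in V_i$ and $x_j\in V_j$ if $Q_{w,ij}(x_i,x_j)$ has the prescribed value. This is an instance of the counting problem for $H$ on at most $kq^b$ vertices. Its solutions are exactly the assignments that follow the prescription, and each $A_t(w,\theta,z)$ is a sum of such counts.

For every $c>\gamma(H)$, we can thus evaluate (5) for all $z$ in time $L^{2rqb}q^{cb}\,\mathrm{poly}(N+m)$. The largest $z$ with a non-zero result is the optimum. Since $b\le N/k+1$, the lemma follows. ∎

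*Proof of Theorem 4.1(2).* Choose a prime $P$ with $k<P\le2k$. Put $M_{s,j}=j^s\bmod P$ for $0\le s<d$ and $j\in[k]$. By the Vandermonde determinant, any set of at most $d$ columns is independent modulo $P$, and hence over $\mathbb Q$. So $M$ is a $(d,d,2k^2)$-matrix, and Lemma 4.2 applies. ∎

*Proof of Theorem 4.1(3).* We use the usual random construction of expander codes [SS96]. Choose an integer $W$ with $12q\log_q(2W)\le\varepsilon W$, and set $\delta=1/(243W^2)$. Since $1\le d\le\delta k$, we have $k\ge W$. Put $r_0=\lceil k/W\rceil$. Choose $k$ columns independently, each a sum of four independent uniformly random unit vectors of $\mathbb Z^{r_0}$.

Consider a minimal dependent set of $s$ columns. Every row that meets one of them meets at least two, so they are supported on at most $2s$ rows. For $s\le\delta k$, such a set exists with probability at most
$$\binom ks\binom{r_0}{2s}\Bigl(\frac{2s}{r_0}\Bigr)^{4s}\le\Bigl(\frac{4e^3W^2s}{k}\Bigr)^s\le3^{-s}.$$
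These bounds sum to less than one. So for some outcome, every set of at most $d$ columns is independent.

Now split each row into as few non-negative integer rows of sum at most $W$ as possible. This cannot enlarge the kernel, and it leaves at most $r_0+4k/W\le6k/W$ rows. Apply Lemma 4.2. ∎

### 4.3 Low Edge-Densities and Properties of the Number of Edges

*Proof of Main Theorem 4.* Suppose that $\Phi_k$ is non-empty and that its members have $w$ different numbers of edges. By [RSW20, Theorem 3.1], some non-vanishing graph has at least $\binom k2-w+1$ edges.

For the second case, note that the numbers $\widehat\Phi(H)$ are the coefficients of the multilinear polynomial that represents $\Phi$ on $[k]$. A non-constant symmetric Boolean function of $m$ variables has degree $m-o(m)$ [GR97].

In both cases, some non-vanishing graph misses $o(k^2)$ edges. A graph with $t$ edges is $\sqrt{2t}$-degenerate, so Theorem 4.1(3) and Lemma 2.2 apply. ∎

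## 5 Cliques and Clique-Minors

**Lemma 5.1.** *A $d$-almost complete graph $H$ on $k$ vertices, where $d\ge1$, has a clique-minor of order at least $\frac k2+\frac k{2d+2}-O(dk^{2/3})$.*

*Proof.* Let $Z$ be the complement of $H$, and let $U$ be the set of vertices of degree at most $k^{1/3}$ in $Z$. Then $|U|\ge k-2dk^{2/3}$. Since $Z$ is $(d+1)$-colourable, $H[U]$ has a clique $T$ with $|T|\ge|U|/(d+1)$.

Greedily form disjoint pairs in $U\setminus T$ whose ends have distance at least three in $Z[U]$. Only $O(k^{2/3})$ vertices remain unpaired. Each pair is an edge of $H$, and every other vertex of $U$ is adjacent in $H$ to one of its ends. So the pairs and the vertices of $T$ are the branch sets of a clique-minor. ∎

With Fact 2.1 and Lemma 2.2, this completes the proof of Main Theorem 1.

### 5.1 Equivalence with Counting Cliques

We use the fixed-point method of Rivest and Vuillemin [RV76], which was applied to the present problem in [RS20, DRSW22].

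**Lemma 5.2.** *Let $c$ be a context and let $\Gamma$ be a $p$-group of permutations of $[t]$. Suppose that the sum of $(-1)^{|F|}\Phi_c(F)$ over all $\Gamma$-invariant graphs $F$ on $[t]$ is not divisible by $p$. Then $\gamma(K_t)\le\gamma(\Phi,|c|+t)$.*

*Proof.* All other orbits have size divisible by $p$, so the sum over all graphs on $[t]$ is non-zero. Apply (2) with $H$ the clique on $[t]$ and $A$ the edge set of $c[I_t]$. It yields a non-vanishing graph that contains $K_t$. Now use Fact 2.1 and Lemma 2.2. ∎

A *circulant* of odd prime order $p$ is a translation-invariant graph on $\mathbb Z_p$. It is a union of some of the $(p-1)/2$ invariant Hamilton cycles. Call a class *thin* if, for all large primes $p$, each of its circulants of order $p$ is edgeless, a cycle, or complete.

**Theorem 5.3.** *Let $\Phi$ be hereditary, and suppose that $\Phi_c$ is infinite and thin for some context $c$. Then $\gamma(\Phi,k)\ge\gamma(K_{k-o(k)})$. If $\Phi_c$ also has bounded degree, then $\gamma(\Phi,k)\ge\gamma(K_{k-O(1)})$.*

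*Proof.* Let $p$ be the largest prime with $p\le k-|c|$ and $p\equiv1\pmod4$. By the prime number theorem for arithmetic progressions, $s=k-|c|-p$ is $o(k)$. If $\Phi_c$ contains all edgeless graphs, use the context $G\mapsto c[G+I_s]$. Otherwise, use $G\mapsto c[G\vee K_s]$. The resulting class lies in $\Phi_c$ and contains $I_p$ or $K_p$.

Take $\Gamma=\mathbb Z_p$ in Lemma 5.2. The graphs $I_p$ and $K_p$ each contribute $1$ if present. The cycles together contribute $-(p-1)/2$ if present. Twice the sum is therefore congruent to $2$, $3$, $4$ or $5$, and this is non-zero for $p>5$.

Now let $\Phi_c$ have maximum degree $D$, so that it contains all edgeless graphs. Fix a prime $p>D+3$ that is large enough for thinness to apply. We may assume that either $C_p\notin\Phi_c$, or $jC_p+I_n\in\Phi_c$ for all $j$ and $n$. Indeed, if $jC_p+I_n\notin\Phi_c$ with $j$ minimal, replace $c$ by $G\mapsto c[G+(j-1)C_p+I_n]$. The new class still contains all edgeless graphs, and it omits $C_p$.

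Write $k-|c|=tp+s$ with $0\le s<p$, and use the context $G\mapsto c[G+I_s]$. Let $\Gamma=\mathbb Z_p^{\,t}$ rotate $t$ blocks of size $p$ independently. An invariant graph with an edge between two blocks has a vertex of degree at least $p$. So each invariant member of the class is a disjoint union of edgeless blocks and cycles. The sum in Lemma 5.2 is thus $1$ or $\bigl(1-\frac{p-1}2\bigr)^t$, and neither is divisible by $p$. ∎

*Proof of Main Theorem 3.* By Fact 2.1, it suffices to verify the hypotheses of Theorem 5.3.

*Minor-closed properties.* Take $u$ and $\Delta$ as in (3), and let $c[G]=K_u\vee G$. The class $\Phi_c$ is infinite and minor-closed, and it omits $K_{1,\Delta}$. In particular, it has bounded degree. A circulant of prime order $p$ that is neither edgeless nor a cycle is connected and has minimum degree at least three. Every such graph has a spanning tree with at least $p/4$ leaves [KW91]. For large $p$, it therefore has a $K_{1,\Delta}$-minor. So $\Phi_c$ is thin.

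*Colourability and degeneracy.* Take $c[G]=K_{r-1}\vee G$ and $c[G]=K_r\vee G$, respectively. Then $\Phi_c$ is the class of edgeless graphs.

*One forbidden induced subgraph $F$ with twins $u,v$.* Complementation preserves exponents, so we may assume that $u$ and $v$ are adjacent. Let $c=(F-u-v,\,N(u)\setminus\{v\})$. Then $c[K_2]=F$, so all members of $\Phi_c$ are edgeless.

Let $\tau(G)$ be the number of distinct open neighbourhoods in $G$. It does not increase on passing to induced subgraphs. No vertex $w\ne v$ satisfies $N(w)=N(v)$: such a vertex would be adjacent to $u$, hence to $v$, hence to itself. So $\tau(c[I_n])=\tau(F-v)<\tau(F)$ for $n\ge1$. Thus $c[I_n]$ has no induced copy of $F$, and $\Phi_c$ contains all edgeless graphs.

*Perfect graphs.* Use the empty context. In a circulant of order $p$, let $C$ be a maximum clique and $I$ a maximum independent set. Addition maps $C\times I$ injectively into $\mathbb Z_p$, so $|C||I|\le p$. If the graph is perfect, it is $|C|$-colourable, so $|C||I|\ge p$. As $p$ is prime, the graph is edgeless or complete. ∎

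### 5.2 A Limit Modulo Primes

Theorem 3.1 holds modulo every prime. In that generality, the constant $d$ must depend on $\Phi$, and so must the gain over $k/2$ in Lemma 5.1.

**Proposition 5.4.** *Let $\Phi$ be the monotone property that all components have at most $t$ vertices, and let $p$ be a prime. If a graph $H$ on $[k]$ satisfies $\widehat\Phi(H)\not\equiv0\pmod p$, then $H$ has chromatic number at most $pk/t+t$. In particular, its clique-minors have order at most $(k+pk/t+t)/2$.*

*Proof.* We may assume that $H$ is edge-maximal with this property. Let $Z$ be its complement. By (2) with $A=Z$, the sum $\Sigma=\sum_{F\supseteq Z}(-1)^{|F\setminus Z|}\Phi(F)$ is not divisible by $p$. Every component of $Z$ is a clique, since otherwise toggling a missing pair inside it would cancel all terms. So the components of $Z$ form a proper colouring of $H$.

The non-empty edge sets between two components have signed count $-1$. The connected graphs on $j$ labelled vertices have signed count $(-1)^{j-1}(j-1)!$. Hence
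$$\Sigma=\sum_\pi\prod_{B\in\pi}(-1)^{|B|-1}(|B|-1)!,$$
where $\pi$ ranges over the partitions of the set of components in which each block covers at most $t$ vertices.

Suppose that $p$ components have a common size of at most $t/p$, and permute them cyclically. Modulo $p$, only invariant partitions matter. In an invariant partition, these $p$ components either form singleton blocks or lie in a common block $B$. If $|B|>p$, the factor of $B$ is divisible by $p$. If $|B|=p$, it is congruent to $-1$ by Wilson's theorem. The two cases therefore cancel, which contradicts $\Sigma\not\equiv0$.

Thus at most $t$ components have size at most $t/p$, and at most $pk/t$ are larger. For the last assertion, note that the singleton branch sets of a clique-minor form a clique. ∎

## 6 Hereditary Graph Properties

**Theorem 6.1.** *Let $\Phi$ be a non-trivial hereditary property. For all large $k$ and every prime $p$, some $O(\log k)$-almost complete graph $H$ on $[k]$ satisfies $\widehat\Phi(H)\not\equiv0\pmod p$.*

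We want to use the same gadget at every level of a recursion. However, each level can restrict the graphs allowed below it. We therefore first pass to a class on which these restrictions have stabilized.

An infinite hereditary class $\Psi$ is a *limit* of $\Phi$ if, for every $m$, there is a context $c$ such that $\Psi\subseteq\Phi_c$ and the two classes agree on graphs with at most $m$ vertices. It is *stable* if, for every context $c$, the class $\Psi_c$ is finite or equal to $\Psi$.

**Lemma 6.2.** *Every infinite hereditary class $\Phi$ has a stable limit.*

*Proof.* The empty context shows that $\Phi$ is a limit of itself. Consider the intersection of a non-empty chain of limits. For each $m$, there are only finitely many graphs with at most $m$ vertices, so some member of the chain agrees with the intersection on them. Hence the intersection contains an $m$-vertex graph. Moreover, the context that works for that member and for $m$ also works for the intersection. So the intersection is a limit, and Zorn's lemma gives a minimal limit $\Psi$.

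Suppose that $\Psi_{c'}$ is infinite. Given $m$, choose $c$ for $\Psi$ and the bound $m+|c'|$. Then $cc'$ works for $\Psi_{c'}$ and $m$. Thus $\Psi_{c'}$ is a limit contained in $\Psi$, and so it equals $\Psi$. ∎

A *double context* is a triple $b=(R,N_1,N_2)$ with $N_1,N_2\subseteq V(R)$. The graph $b[G_1,G_2]$ arises from $R+G_1+G_2$ by joining $N_i$ to $V(G_i)$ for $i=1,2$. Let $b^+[G]$ arise from $b[K_1,G]$ by also joining the vertex of $K_1$ to $V(G)$. Then $b^+$ is an ordinary context.

The next lemma refines the idea of cloning the two ends of a critical edge, used in [RSW20, FR24].

**Lemma 6.3.** *Let $\Psi$ be a stable class that contains all edgeless graphs but not all graphs. There are a double context $b=(R,N_1,N_2)$ with $V(R)\neq\emptyset$ and an integer $\Delta\ge1$ such that:*

1. *$b[G_1,G_2]\in\Psi$ for all $G_1,G_2\in\Psi$;*
2. *$b^+[G]\notin\Psi$ for every graph $G$ on $\Delta$ vertices.*

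*Proof.* Let $F(n)$ arise from a graph $F$ by replacing each vertex with $n$ pairwise non-adjacent copies. Call $F$ *good* if $F(n)\in\Psi$ for all $n$. Edgeless graphs are good, and some graph is not. So there are a good graph $F$, a non-edge $uv$ of $F$, and a $t\ge1$ with $(F+uv)(t)\notin\Psi$.

Let $R_0=(F-u-v)(t)$. Let $N_u$ and $N_v$ consist of the copies in $R_0$ of the neighbours of $u$ and of $v$. Define $B(a,n_1,n_2)$ by adding to $R_0$ three sets $A,X,Y$ of sizes $a,n_1,n_2$. Join $A\cup X$ to $N_u$, join $Y$ to $N_v\cup A$, and add no other edges.

We have $B(0,n,n)\in\Psi$ for all $n$, whereas $B(t,0,t)\notin\Psi$. So there is a largest $a$ with $B(a,n,n)\in\Psi$ for all $n$. Fix $n_0\ge1$ with $B(a+1,n_0,n_0)\notin\Psi$, and put
$$b=\bigl(B(a,n_0,0),\;N_u,\;N_v\cup A\bigr).$$

Then $b[I_{n_1},I_{n_2}]=B(a,n_0+n_1,n_2)\in\Psi$ for all $n_1,n_2$. Stability, applied to the context $b[\,\cdot\,,I_{n_2}]$, gives $b[G_1,I_{n_2}]\in\Psi$ for all $G_1\in\Psi$ and all $n_2$. Applying it again to $b[G_1,\cdot\,]$ proves the first assertion.

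Finally, $b^+[I_{n_0}]=B(a+1,n_0,n_0)\notin\Psi$. So $\Psi_{b^+}\ne\Psi$, and by stability $\Psi_{b^+}$ is finite. This proves the second assertion. ∎

*Proof of Theorem 6.1.* We verify the hypothesis of Lemma 3.2, which is invariant under complementing all members of $\Phi$. Let $\Psi\subseteq\Phi$ be a stable limit. After complementing both classes if necessary, $\Psi$ contains all edgeless graphs.

Take $b=(R,N_1,N_2)$ and $\Delta$ from Lemma 6.3, and put $\rho=|V(R)|$. Choose a context $c$ such that $\Psi\subseteq\Phi_c$ and the two classes agree on graphs with at most $\rho+1+\Delta$ vertices.

Define $n$-vertex graphs $T_n\in\Psi$ by $T_n=I_n$ for $n\le\rho+1$, and otherwise by
$$T_n=b\bigl[T_{\lceil(n-\rho)/2\rceil},\,T_{\lfloor(n-\rho)/2\rfloor}\bigr].$$
The recursion tree has at most $\log_2n+1$ levels. An inner node *owns* the vertices of its copy of $R$, and a leaf owns the vertices of its edgeless graph.

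Let $F=c[T_{k-|c|}]\in\Phi$. Let $Z_0$ consist of all pairs that meet the vertices of $c$, and all pairs whose owners are equal or are ancestor and descendant. Every other pair has one end in the first subtree of some node and the other end in its second subtree. All such pairs are non-edges of $F$.

Let $F'\in\Phi_k$ agree with $F$ on $Z_0$. Suppose that a vertex $x$ in the first subtree of a node is adjacent in $F'$ to a set $Y$ of $\Delta$ vertices in its second subtree. The vertices of $c$, the vertices owned by the node, $x$ and $Y$ together induce $c[b^+[F'[Y]]]$ in $F'$. So $b^+[F'[Y]]\in\Phi_c$. This graph has $\rho+1+\Delta$ vertices and hence lies in $\Psi$, contrary to Lemma 6.3.

Now order the vertices. List those of $c$ first. Then, recursively from the root, list the vertices owned by a node, then its second subtree, and then its first subtree. Consider the earlier neighbours of a vertex in $Z_0\cup(F\triangle F')$. At most $|c|$ of them belong to $c$. Each node on the path from the root to the owner of the vertex accounts for at most $\rho+1$ further neighbours in $Z_0$, and for fewer than $\Delta$ in $F\triangle F'$. Thus Lemma 3.2 applies with
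$$d=|c|+(\rho+1+\Delta)(\log_2k+1).\qquad∎$$

*Proof of Main Theorem 2.* Apply Theorem 4.1 and Lemma 5.1 to the graph from Theorem 6.1. For $d=O(\log k)$, the clique-minor has order $k/2+\Omega(k/\log k)$. The three bounds now follow from Theorem 2.3, Lemma 2.2 and Fact 2.1. ∎

## References

- [CDM17] R. Curticapean, H. Dell, D. Marx. Homomorphisms are a good basis for counting small subgraphs. STOC 2017.
- [CDN25] R. Curticapean, S. Döring, D. Neuen. Counting small induced subgraphs: Scorpions are easy but not trivial. arXiv:2505.22300.
- [CDNW25] R. Curticapean, S. Döring, D. Neuen, J. Wang. Can you link up with treewidth? arXiv:2410.02606.
- [CL26] R. Curticapean, M. Liu. Counting small induced subgraphs: Hardness of symmetry-based properties. arXiv:2606.31803.
- [CN25] R. Curticapean, D. Neuen. Counting small induced subgraphs: Hardness via Fourier analysis. SODA 2025; arXiv:2407.07051.
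- [DMW24] S. Döring, D. Marx, P. Wellnitz. Counting small induced subgraphs with edge-monotone properties. STOC 2024.
- [DMW25] S. Döring, D. Marx, P. Wellnitz. From graph properties to graph parameters: Tight bounds for counting on small subgraphs. SODA 2025; arXiv:2407.06801.
- [DRSW22] J. Dörfler, M. Roth, J. Schmitt, P. Wellnitz. Counting induced subgraphs: An algebraic approach to #W[1]-hardness. Algorithmica 84, 2022.
- [FR24] J. Focke, M. Roth. Counting small induced subgraphs with hereditary properties. SIAM J. Comput. 53, 2024.
- [GK95] S. Goldman, M. Kearns. On the complexity of teaching. J. Comput. Syst. Sci. 50, 1995.
- [GR97] J. von zur Gathen, J. Roche. Polynomials with two values. Combinatorica 17, 1997.
- [JM15] M. Jerrum, K. Meeks. The parameterised complexity of counting connected subgraphs and graph motifs. J. Comput. Syst. Sci. 81, 2015.
- [KT86] L. Kászonyi, Zs. Tuza. Saturated graphs with minimal number of edges. J. Graph Theory 10, 1986.
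- [KW91] D. Kleitman, D. West. Spanning trees with many leaves. SIAM J. Discrete Math. 4, 1991.
- [LB24] M. Lanzinger, P. Barceló. On the power of the Weisfeiler-Leman test for graph motif parameters. arXiv:2309.17053.
- [NP85] J. Nešetřil, S. Poljak. On the complexity of the subgraph problem. Comment. Math. Univ. Carolin. 26, 1985.
- [O26] OpenAI. The Exponential Time Hypothesis is false. Preprint, github.com/openai/math, October 2026.
- [R26] A refutation of #ETH via ring CSPs, and its algorithmic consequences. arXiv:2612.34699.
- [RS20] M. Roth, J. Schmitt. Counting induced subgraphs: A topological approach to #W[1]-hardness. Algorithmica 82, 2020.
- [RSW20] M. Roth, J. Schmitt, P. Wellnitz. Counting small induced subgraphs satisfying monotone properties. FOCS 2020; arXiv:2004.06595.
- [RV76] R. Rivest, J. Vuillemin. On recognizing graph properties from adjacency matrices. Theor. Comput. Sci. 3, 1976.
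- [SS96] M. Sipser, D. Spielman. Expander codes. IEEE Trans. Inf. Theory 42, 1996.
- [ST93] P. Seymour, R. Thomas. Graph searching and a min-max theorem for tree-width. J. Combin. Theory Ser. B 58, 1993.
- [W05] R. Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. Theor. Comput. Sci. 348, 2005.
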